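\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\w}{\mathtt{w}}
\newcommand{\var}{\text{\rm-var}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Anti}{\operatorname{Anti}}
\newcommand{\CV}{$(\mathrm{V}_{p,q})$}
\newcommand{\CH}{$(\mathrm{H}_{\alpha,q})$}

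\begin{document}

\title[Gaussian rough path lifts from Cameron--Martin regularity]{Gaussian Rough Path Lifts from\\ Cameron--Martin Regularity: the Full Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gassiat and Klose showed that a Gaussian process with independent components has a canonical rough path lift if it has controlled complementary Young regularity with H\"older exponent $\alpha>1/4$. We remove both the restriction on $\alpha$ and the control. If the process has finite $p$-variation and its Cameron--Martin paths have finite $q$-variation, the lift exists whenever $1/p+1/q>1$, or $q<4/3$, or $p<2$. For every other pair we give a counterexample. We also determine the optimal variation exponent of the lift, and show that independence can be dropped at the price of a deterministic renormalisation. The key step is an inequality of Littlewood type, by which complementary Young regularity implies finite 2D $\rho$-variation of the covariance for some $\rho<2$.
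\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Gaussian processes are a principal source of rough paths in the sense of Lyons \cite{Lyo98}. After the work of Coutin and Qian \cite{CQ02} on fractional Brownian motion, Friz and Victoir \cite{FV10a} showed that a process with independent components has a canonical lift if its covariance has finite 2D $\rho$-variation for some $\rho<2$. Many applications make a second assumption, \emph{complementary Young regularity} (CYR): sample paths have finite $p$-variation, Cameron--Martin (C--M) paths have finite $q$-variation, and $1/p+1/q>1$. Conditions on the covariance which imply CYR are given in \cite{FV10a,FGGR16}.

Gassiat and Klose \cite{GK23} took the C--M space $\cH$ as their starting point. Using the Poincar\'e inequality on Wiener space, they constructed the lift under the \emph{controlled} condition (cCYR)
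\[
\|h\|_{q\var;[s,t]}\le M(t-s)^\alpha\|h\|_{\cH},\qquad \alpha+1/q>1,
\]
provided that $\alpha>1/4$, or $\alpha>1/6$ for identically distributed components. The lower bound is needed there to estimate the expected signature.

We show that CYR alone suffices, without a control and without any lower bound on the regularity (Theorem~\ref{thm:var}). Under cCYR, the lift is H\"older continuous of every order below $\alpha$, for all $\alpha>0$ (Theorem~\ref{thm:hol}). Both results extend to a larger set of parameters: for instance, the inclusion $\cH\subset C^{q\var}$ for one $q<4/3$ is enough by itself. Outside this set the lift can fail to exist, even on the boundary (Theorem~\ref{thm:sharp}). Without the control, the lift may be strictly rougher than the path, and we compute its optimal variation exponent. Finally, correlated components can be lifted in the same range after a deterministic renormalisation, which cannot be omitted in general (Theorem~\ref{thm:dep}).

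Two observations lie behind these results. First, an embedding $\cH\subset C^{q\var}$ with $q<2$ comes with a control of its own. Second, CYR \emph{implies} the covariance condition of \cite{FV10a} (Proposition~\ref{prop:key}), so the criterion of \cite{GK23} turns out to be a special case of that of Friz and Victoir. The tools are classical: Orlicz's random sign argument, Maurey's factorisation theorem \cite{Mau74}, and the symmetrisation in Littlewood's $4/3$ inequality \cite{Lit30}. To our knowledge, they have not been used in this way before. We do not study rates of convergence, for which we refer to \cite{GK23}.

\section{Preliminaries and main results}

We fix notation, prove two estimates for real-valued processes, and then deduce the main results.

\subsection{Notation and preliminary results}\label{sec:not}

All paths are defined on $[0,1]$, and all Gaussian processes are centred with continuous sample paths. We write $x_{s,t}=x_I=x_t-x_s$ for $I=[s,t]$, and $\|\cdot\|_m$ for the norm of $L^m(\P)$. A \emph{control} is a continuous superadditive function $\omega(s,t)\ge0$ which vanishes on the diagonal. For $q\in[1,2)$, the letter $r$ always denotes the exponent given by
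\[
\frac1r=\frac1q-\frac12 .
\]
The conditions $q<4/3$, $r<4$ and $1/r+1/q>1$ are equivalent.

\subsubsection*{Gaussian analysis}
Let $Y$ be a real-valued Gaussian process.
\begin{itemize}[wide,labelindent=0pt,itemsep=3pt]
\item Its C--M space $\cH$ consists of the paths $h_t=\E[ZY_t]$ with $Z$ in the closed linear span of $Y$, and $\|h\|_\cH=\|Z\|_2$.
\item With suprema over partitions $(t_i)$ and $(u_j)$ of $[s,t]$, we set
\begin{gather*}
K_q(s,t):=\sup_{\|h\|_\cH\le1}\|h\|_{q\var;[s,t]},\qquad
\Sigma_p(s,t):=\sup\Big(\sum_i\|Y_{t_i,t_{i+1}}\|_2^p\Big)^{1/p},\\
V_\rho(s,t):=\sup\Big(\sum_{i,j}\big|\E[Y_{t_i,t_{i+1}}Y_{u_j,u_{j+1}}]\big|^\rho\Big)^{1/\rho}.
\end{gather*}
We allow $p=\infty$, for which $\Sigma_p$ is always finite. Cauchy--Schwarz and its equality case give
\begin{equation}\label{eq:triv}
\|Y_{s,t}\|_2\le K_p(s,t)\le\Sigma_p(s,t),\qquad V_p(s,t)\le\Sigma_p(s,t)^2 .
\end{equation}
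If $p<\infty$ and $\Sigma_p(0,1)<\infty$, then $\Sigma_p^p$ is a control \cite[Prop.~5.8]{FV10b}.
\item If $\cH\subset C^{q\var}$, then $K_q(0,1)<\infty$ by uniform boundedness. If $Y$ has a.s.\ finite $p$-variation, then $\Sigma_p(0,1)^p\lesssim\E\|Y\|_{p\var}^p<\infty$ by Fernique's theorem.
\item Let $x^D$ be the piecewise linear interpolation of a path $x$ along a partition $D$ of mesh $|D|$. Since $\|x^D\|_{q\var}\le3\|x\|_{q\var}$ \cite[Prop.~5.20]{FV10b}, passing from $Y$ to $Y^D$ increases $K_q(0,1)$ and $\Sigma_p(0,1)$ by a factor of at most $3$. A bound $M(t-s)^\alpha$ on $K_q(s,t)$ or on $\|Y_{s,t}\|_2$, with $\alpha\le1$, is preserved up to a factor $5$. To see this, cut $[s,t]$ at its first and last grid points and use linearity on the outer pieces.
\item \emph{Hypercontractivity:} a variable $F$ in the inhomogeneous Wiener chaos of order $l$ satisfies $\|F\|_m\le m^{l/2}\|F\|_2$ for $m\ge2$ \cite[Thm.~5.10]{Jan97}.
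\end{itemize}
For $X=(X^1,\dots,X^d)$, we write $K_q^i$, $\Sigma_p^i$ and $V_\rho^i$ for the quantities attached to $X^i$.

\subsubsection*{Signatures and rough paths}
We write $S(x)$ for the signature of a path $x$ of bounded variation, truncated at a level $N$, and $\langle S(x)_{s,t},\w\rangle$ for the iterated integral indexed by a word $\w$. Signatures take values in the free nilpotent group $G^N(\R^d)$. Its Carnot--Carath\'eodory norm $|\mathbf g|$ is comparable to $\max_{1\le|\w|\le N}|\langle\mathbf g,\w\rangle|^{1/|\w|}$. The next three facts are standard; see \cite[Ch.~8, Ch.~9, App.~A]{FV10b}.

\begin{proposition}\label{prop:std}
Let $\bY$ and $\bY^n$ be continuous $G^N(\R^d)$-valued processes.
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item Suppose that $\||\bY_{s,t}|\|_m\le M\sqrt m\,\omega(s,t)^\gamma$ for a control $\omega$, some $\gamma\in(0,1]$ and all $m\ge2$. Then for every $p>1/\gamma$,
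\[
\big\|\|\bY\|_{p\var;[s,t]}\big\|_m\lesssim M\sqrt m\,\omega(s,t)^\gamma.
\]
If $\omega(s,t)=t-s$, then also
\[
\Big\|\sup_{s<t}\frac{|\bY_{s,t}|}{(t-s)^\gamma\sqrt{\log(e/(t-s))}}\Big\|_m\lesssim M\sqrt m .
\]
\item A continuous $G^N(\R^d)$-valued path of finite $p$-variation, $p<N+1$, extends uniquely to each higher level, with comparable $p$-variation on every interval. The extension is continuous in the $p$-variation and $1/p$-H\"older distances.
\item If $\bY^n\to\bY$ uniformly in probability and $\|\bY^n\|_{p\var}$ is bounded in every $L^m$, then $\bY^n\to\bY$ in $p'$-variation, in every $L^m$, for all $p'>p$. The analogous statement holds for H\"older norms, where convergence in probability of each increment suffices.
\end{enumerate}
\end{proposition}

\begin{theorem}[Friz--Victoir]\label{thm:FV}
Let $X$ be a Gaussian process with independent components, and let $\max_iV^i_\rho(0,1)<\infty$ for some $\rho\in[1,2)$. As $|D|\to0$, the signatures $S(X^D)$ converge in $p$-variation, in every $L^m$, for all $p>2\rho$. At every level $N$, the limit $\bX$ satisfies
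\begin{equation}\label{eq:FV}
\big\||\bX_{s,t}|\big\|_m\le C(\rho,d,N)\sqrt m\,\max_iV^i_\rho(s,t)^{1/2},\qquad m\ge2 .
\end{equation}
\end{theorem}

The limit $\bX$ is the \emph{canonical lift} of $X$. For $N=3$, this is \cite[Thms.~15.33 and~15.42]{FV10b}, where it is phrased in terms of a 2D control $\varpi$. By \cite[Thm.~1]{FV11}, for $\rho<\rho'<2$ there is such a control for the $\rho'$-variation with $\varpi([s,t]^2)^{1/\rho'}\lesssim\max_iV_\rho^i(s,t)$. The higher levels then follow from Proposition~\ref{prop:std}.

\subsection{From the Cameron--Martin space to the covariance}

Here $Y$ is real-valued, $q\in[1,2)$ and $K_q(0,1)<\infty$.

\begin{lemma}\label{lem:control}
The function $K_q^r$ is a control, and $\Sigma_r\le K_q$.
\end{lemma}

\begin{proof}
Let $s<u<t$, $I_1=[s,u]$ and $I_2=[u,t]$. Take $h_1,h_2$ in the unit ball of $\cH$ and $c_1,c_2\ge0$, and put $h_\pm=c_1h_1\pm c_2h_2$. Then
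\[
\|h_\pm\|_{q\var;I_1}^q+\|h_\pm\|_{q\var;I_2}^q\le K_q(s,t)^q\|h_\pm\|_\cH^q .
\]
Average over the sign. Convexity on the left, and the parallelogram law with $q\le2$ on the right, give
\[
c_1^q\|h_1\|^q_{q\var;I_1}+c_2^q\|h_2\|^q_{q\var;I_2}\le K_q(s,t)^q(c_1^2+c_2^2)^{q/2}.
\]
Take the supremum over $h_1,h_2$ and choose $c_k=K_q(I_k)^{r/2}$. Since $q(1+r/2)=r$ and $1-q/2=q/r$, we obtain $K_q(I_1)^r+K_q(I_2)^r\le K_q(s,t)^r$. Together with \eqref{eq:triv}, this gives $\Sigma_r\le K_q$.

As C--M paths are continuous, $K_q(u,t)\uparrow K_q(s,t)$ when $u\downarrow s$. Superadditivity then forces $K_q(s,u)\to0$. Likewise $K_q(u,t)\to0$ when $u\uparrow t$. Since $K_q$ is monotone and satisfies $K_q(s,t)\le K_q(s,u)+K_q(u,t)$, it is continuous.
\end{proof}

The next lemma is a special case of Maurey's factorisation theorem \cite{Mau74}. We include a short proof.

\begin{lemma}\label{lem:maurey}
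Let $x_1,\dots,x_n$ be non-zero vectors in a real Hilbert space such that $\sum_i|\langle x_i,z\rangle|^q\le K^q\|z\|^q$ for all $z$. Then there are $\mu_i>0$ with $\sum_i\mu_i=1$ and
\[
\sum_i\mu_i^{-2/r}\langle x_i,z\rangle^2\le\frac\pi2K^2\|z\|^2\qquad\text{for all }z.
\]
\end{lemma}

\begin{proof}
We may assume that $K=1$ and that the $x_i$ span the space. Let $\Gamma$ maximise $\Phi=\sum_i\langle\Gamma x_i,x_i\rangle^{q/2}$ among positive semidefinite operators of trace one, and put $\gamma_i=\langle\Gamma x_i,x_i\rangle$. If $G$ is a centred Gaussian vector with covariance $\Gamma$, then
\[
(2/\pi)^{q/2}\Phi\le\sum_i\E|\langle x_i,G\rangle|^q\le\E\|G\|^q\le1 .
\]
All $\gamma_i$ are positive. Otherwise, a step of size $\eps$ towards the normalised identity would gain an amount of order $\eps^{q/2}$ and lose only $O(\eps)$. For $\|z\|=1$, differentiation in the direction $z\otimes z-\Gamma$ now yields $\sum_i\gamma_i^{q/2-1}\langle x_i,z\rangle^2\le\Phi$. Set $\mu_i=\gamma_i^{q/2}/\Phi$. Then $\gamma_i^{q/2-1}=(\mu_i\Phi)^{-2/r}$, so $\sum_i\mu_i^{-2/r}\langle x_i,z\rangle^2\le\Phi^{2/q}\le\pi/2$.
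\end{proof}

\begin{proposition}\label{prop:key}
Let $p\ge1$ satisfy $1/p+1/q>1$, and define $\rho\in[1,2)$ by $2/\rho=1/p+1/q$. Then
\begin{equation}\label{eq:key}
V_\rho(s,t)\le4\,K_q(s,t)\,\Sigma_p(s,t).
\end{equation}
\end{proposition}

\begin{proof}
Write $K=K_q(s,t)$ and $\Sigma=\Sigma_p(s,t)$, and assume that both are positive and finite. Let $x_i,y_j\in L^2(\P)$ be the non-zero increments of $Y$ along two partitions of $[s,t]$, and put $R_{ij}=\langle x_i,y_j\rangle$. By the definition of $K$, Lemma~\ref{lem:maurey} applies to both families and gives weights $\mu_i^0$ and $\nu_j^0$. Set
\[
\mu_i=\max\{\mu_i^0,\|x_i\|_2^p/\Sigma^p\},\qquad \nu_j=\max\{\nu_j^0,\|y_j\|_2^p/\Sigma^p\}.
\]
Each of these two families has sum at most $2$. Taking $z=y_j$ in the lemma, we find
\[
\sum_i\mu_i^{-2/r}R_{ij}^2\le\frac\pi2K^2\Sigma^2\nu_j^{2/p}.
\]
Multiply by $\nu_j^{1-2/p}$ and sum over $j$. Together with the symmetric argument, this gives
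\[
\sum_{i,j}\mu_i^{-2/r}\nu_j^{1-2/p}R_{ij}^2\le\pi K^2\Sigma^2,\qquad
\sum_{i,j}\mu_i^{1-2/p}\nu_j^{-2/r}R_{ij}^2\le\pi K^2\Sigma^2 .
\]
Since $\frac12-\frac1p-\frac1r=1-\frac2\rho$, Cauchy--Schwarz shows that $\sum_{i,j}(\mu_i\nu_j)^{1-2/\rho}R_{ij}^2\le\pi K^2\Sigma^2$. By H\"older's inequality,
\[
\sum_{i,j}|R_{ij}|^\rho\le\Big(\sum_{i,j}(\mu_i\nu_j)^{1-2/\rho}R_{ij}^2\Big)^{\rho/2}\Big(\sum_{i,j}\mu_i\nu_j\Big)^{1-\rho/2}\le4(K\Sigma)^\rho .\qedhere
\]
\end{proof}

\begin{remark}
For $p=r$ and $q<4/3$, we get $V_\rho\le4K_q^2$ with $1/\rho=1/q-1/4$. Up to the constant, this case also follows from the Hardy--Littlewood inequality for bilinear forms \cite{HL34}, and for $q=1$ from Littlewood's inequality \cite{Lit30}. The version with two independent exponents is needed to cover all of CYR.
\end{remark}

\subsection{Main results}

For $p\in[1,\infty]$, $q\in[1,\infty)$ and $\alpha\in(0,1]$, we consider two conditions on a Gaussian process $X$ in $\R^d$:
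\begin{align*}
(\mathrm V_{p,q})\qquad& K^i_q(0,1)+\Sigma^i_p(0,1)\le M&&\text{for all }i,\\
(\mathrm H_{\alpha,q})\qquad& K_q^i(s,t)\le M(t-s)^\alpha&&\text{for all }i\text{ and }s<t.
\end{align*}
The first holds for some $M$ as soon as $X$ has a.s.\ finite $p$-variation and its C--M paths have finite $q$-variation. The second implies the first with $p=1/\alpha$ and constant $2M$, by \eqref{eq:triv}. If $\alpha+1/q>1$, it is the cCYR condition of \cite{GK23}.

\begin{definition}
The pair $(p,q)$ is \emph{admissible} if
\[
\frac1p+\frac1q>1,\qquad\text{or}\qquad q<\frac43,\qquad\text{or}\qquad p<2 .
\]
For such a pair we set $p_*:=p$ if $p<2$. Otherwise $q<2\le p$, and we set
\[
p_*:=\frac{\min\{1,\,2/q-2/p\}}{1/q-1/2}.
\]
\end{definition}

For $q<2\le p$, admissibility is equivalent to the last expression being less than $4$.

\begin{theorem}\label{thm:var}
Let $X$ have independent components and satisfy \CV{} for an admissible pair. Then its covariance has finite 2D $\rho$-variation for some $\rho<2$, and $X$ has a canonical lift $\bX$. For every $p'>p_*$, this lift is a geometric $p'$-rough path with
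\[
\big\|\|\bX\|_{p'\var}\big\|_m\le C(p,q,p',d)\,M\sqrt m,\qquad m\ge2,
\]
and $S(X^D)\to\bX$ in $p'$-variation, in every $L^m$, as $|D|\to0$.
\end{theorem}

\begin{proof}
By scaling, we take $M=1$. It suffices to show that for every $\gamma<1/p_*$ there are $\rho<2$ and a control $\omega$ with $\omega(0,1)\le2d$ such that
\begin{equation}\label{eq:goal}
\max_iV_\rho^i(s,t)\lesssim\omega(s,t)^{2\gamma}.
\end{equation}
Indeed, Theorem~\ref{thm:FV} and Proposition~\ref{prop:std}(a) then give the lift and the moment bound. The same bound holds for $X^D$ uniformly in $D$, so the convergence follows from Proposition~\ref{prop:std}(c).

If $p<2$, then \eqref{eq:goal} follows from \eqref{eq:triv} with $\rho=p$ and $\omega=\sum_i(\Sigma_p^i)^p$. So let $q<2\le p$. If $p>r$, Lemma~\ref{lem:control} allows us to replace $p$ by $r$, which does not change $p_*$. We may thus assume that $2\le p\le r$, and admissibility then means that $1/p+1/q>1$. Write $a=1/p$ and $b=1/q$, so that $2/p_*=(b-\frac12)/(b-a)$. By Lemma~\ref{lem:control},
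\begin{equation}\label{eq:omega}
\omega:=\sum_i\big((K^i_q)^r+(\Sigma_p^i)^p\big)
\end{equation}
is a control. Let $\theta_*=(1-2a)/(b-a)\in[0,1)$. For $\theta\in(\theta_*,1)$, define
\[
1/q_\theta=\theta b+(1-\theta)a,\qquad c_\theta=\theta/r+(1-\theta)a\le a .
\]
Then $a+1/q_\theta>1$, and in particular $q_\theta<2$. H\"older's inequality and \eqref{eq:triv} give
\begin{equation}\label{eq:interp}
K^i_{q_\theta}\le(K_q^i)^\theta(\Sigma_p^i)^{1-\theta}\le\omega^{c_\theta},\qquad\Sigma_p^i\le\omega^a .
\end{equation}
By Proposition~\ref{prop:key} for the pair $(p,q_\theta)$, we have $V^i_\rho\le4\omega^{a+c_\theta}$ for some $\rho<2$. As $\theta\downarrow\theta_*$,
\[
a+c_\theta=2a+\theta(b-a)-\frac\theta2\longrightarrow1-\frac{\theta_*}2=\frac2{p_*},
\]
which proves \eqref{eq:goal}.
\end{proof}

Under the controlled condition, the lift keeps the H\"older exponent of the path.

\begin{theorem}\label{thm:hol}
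Let $X$ have independent components and satisfy \CH, where
\[
\alpha+\frac1q>1,\qquad\text{or}\qquad q<\frac43,\qquad\text{or}\qquad\alpha>\frac12 .
\]
Then $X$ has a canonical lift $\bX$. At every level $N$ and for all $m\ge2$,
\[
\big\||\bX_{s,t}|\big\|_m\le CM\sqrt m\,(t-s)^\alpha,\qquad
\Big\|\sup_{s<t}\frac{|\bX_{s,t}|}{(t-s)^\alpha\sqrt{\log(e/(t-s))}}\Big\|_m\le CM\sqrt m,
\]
with $C=C(\alpha,q,d,N)$. For every $\alpha'<\alpha$, the lift is a geometric $\alpha'$-H\"older rough path, and $S(X^D)\to\bX$ in $\alpha'$-H\"older distance, in every $L^m$, as $|D|\to0$.
\end{theorem}

\begin{proof}
We claim that for some $\rho<2$ depending only on $\alpha$ and $q$,
\begin{equation}\label{eq:local}
V^i_\rho(s,t)\le4M^2(t-s)^{2\alpha}.
\end{equation}
By \eqref{eq:triv}, we have $\Sigma^i_{1/\alpha}(s,t)\le M(t-s)^\alpha$. If $\alpha>1/2$, the claim follows from \eqref{eq:triv} with $\rho=1/\alpha$. If $\alpha\le1/2$ and $\alpha+1/q>1$, then $q<2$ and we apply Proposition~\ref{prop:key} with $p=1/\alpha$. If $q<4/3$, we apply it with $p=r$ and use $\Sigma^i_r\le K^i_q$.

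The two estimates follow from \eqref{eq:local}, Theorem~\ref{thm:FV} and Proposition~\ref{prop:std}(a). They also hold for $X^D$ with $5M$ in place of $M$, so Proposition~\ref{prop:std}(c) gives the convergence.
\end{proof}

\begin{remark}
A simple example with $\alpha\le1/4$ is a Brownian motion run with a deterministic increasing $2\alpha$-H\"older clock; it satisfies $(\mathrm H_{\alpha,1})$. Fractional Brownian motion with Hurst index $H\le1/4$ has $p=1/H$ and $1/q=H+1/2$, which is not admissible. This agrees with the obstructions in \cite{CQ02,CF26}.
\end{remark}

\begin{remark}
The condition $\rho<2$ is strictly weaker than ours. Consider $Y=B^H+\xi w$, where $B^H$ is a fractional Brownian motion with $H=0.3$, $\xi$ is an independent standard Gaussian, and $w$ is a continuous function whose $q$-variation is finite exactly for $q\ge1.9$. Then $V_{1.9}(0,1)<\infty$, but \CV{} forces $p\ge10/3$ and $q\ge1.9$.
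\end{remark}

\section{Optimality and the role of independence}

We first show that neither the range of parameters nor the exponent $p_*$ can be improved. We then turn to correlated components.

\subsection{Optimality}

\begin{theorem}\label{thm:sharp}
In each case below, there is a Gaussian process $X$ in $\R^2$ with independent components and the stated properties.
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item Let $(p,q)$ be non-admissible and $\alpha=\max\{1/p,1/4\}$. Then $X$ satisfies \CH, hence \CV, and has a.s.\ $\alpha$-H\"older paths, but $\langle S(X^{D_n})_{0,1},12\rangle$ is not tight along any sequence of partitions with $|D_n|\to0$.
\item Let $(p,q)$ be admissible and $p\ge2$. Then $X$ satisfies \CV, and its canonical lift has a.s.\ infinite $p_*$-variation.
\end{enumerate}
\end{theorem}

Both parts use the same construction. Let $f(t)=\sin2\pi t$ and $g(t)=1-\cos2\pi t$ on $[0,1]$, extended by zero, so that $\int f\,\dif g=\pi$. Fix $a\in(0,1/2]$. For each \emph{generation} $j\ge1$, choose $\lambda_j\in(0,2^{-aj}]$ and a partition $\cA_j$ of $\{0,\dots,2^j-1\}$ into \emph{classes}. Classes of different generations are regarded as distinct. The \emph{cells} of $A\in\cA_j$ are the intervals $[k2^{-j},(k+1)2^{-j}]$ with $k\in A$. Put
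\[
f_A(t)=\lambda_j\sum_{k\in A}f(2^jt-k),\qquad g_A(t)=\lambda_j\sum_{k\in A}g(2^jt-k),
\]
and $\kappa_A:=\int_0^1f_A\,\dif g_A=\pi\lambda_j^2|A|$. With i.i.d.\ standard Gaussians $\xi_A,\eta_A$, define
\[
X^1=\sum_j\sum_{A\in\cA_j}\xi_Af_A,\qquad X^2=\sum_j\sum_{A\in\cA_j}\eta_Ag_A .
\]
By Borel--Cantelli, $\max_{A\in\cA_j}(|\xi_A|+|\eta_A|)=O(\sqrt j)$ a.s., so the series converge uniformly.

We give the estimates for $X^1$; those for $X^2$ are identical. A path in the unit ball of its C--M space has the form $h=\sum_jh_j$, with $h_j=\sum_{A\in\cA_j}u_Af_A$ and $\sum_Au_A^2\le1$. For any coefficients $u_A$ and $\ell=t-s$, we have
\begin{equation}\label{eq:block}
|(h_j)_{s,t}|\lesssim\lambda_j\min\{1,2^j\ell\}\max_{A\in\cA_j}|u_A|,\qquad\sum_j2^{-aj}\min\{1,2^j\ell\}\lesssim\ell^a .
\end{equation}
Hence $\|X^1_{s,t}\|_2=\sup_h|h_{s,t}|\lesssim\ell^a$.

For variation bounds we use the embedding of Friz and Victoir \cite{FV06}: for $b\in(1/2,1)$, an interval $J$ and a continuous path $h$,
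\begin{equation}\label{eq:besov}
\|h\|_{1/b\var;J}\lesssim|J|^{b-1/2}[h]_{b,J},\qquad[h]_{b,J}^2:=\iint_{J^2}\frac{|h_t-h_s|^2}{|t-s|^{1+2b}}\,\dif s\,\dif t .
\end{equation}

\begin{lemma}\label{lem:sob}
Let $b\in(1/2,1)$, let $J$ be an interval, and let $\mathcal J$ be a set of generations. Suppose that for $j\in\mathcal J$, each class in $\cA_j$ has at most $Q^2\lambda_j^{-2}2^{(1-2b)j}$ cells which meet $J$. Then, for $h$ in the unit ball,
\[
\Big\|\sum_{j\in\mathcal J}h_j\Big\|_{1/b\var;J}\lesssim Q|J|^{b-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\bar h=\sum_{j\in\mathcal J}h_j$ and $U_j^2=\sum_{A\in\cA_j}u_A^2$. Cells of one generation have disjoint interiors, so the assumption gives
\[
\|h_j\|_{L^2(J)}+2^{-j}\|h_j'\|_{L^2(J)}\lesssim Q2^{-bj}U_j,\qquad j\in\mathcal J.
\]
For $2^{-l-1}<y\le2^{-l}$, it follows that
\[
\|\bar h(\cdot+y)-\bar h\|_{L^2(J\cap(J-y))}\lesssim Q\sum_j\min\{1,2^{j-l}\}2^{-bj}U_j\le Q2^{-bl}\sum_j2^{-(1-b)|j-l|}U_j .
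\]
Young's convolution inequality gives $[\bar h]_{b,J}^2\lesssim Q^2\sum_jU_j^2\le Q^2$, and we conclude by \eqref{eq:besov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Take $a=\alpha\in[1/4,1/2]$ and $b=1-a$. Non-admissibility gives $1/q\le b$, so it is enough to verify $(\mathrm H_{a,1/b})$.

If $a=1/2$, use one class per generation and $\lambda_j=j^{-1/4}2^{-j/2}$. The Gaussian coefficients of generation $j$ are a.s.\ $O(j^{1/4})$. By \eqref{eq:block}, the sample paths are $1/2$-H\"older, and so are the paths in the C--M unit ball, uniformly. The latter gives $(\mathrm H_{1/2,2})$. Moreover, $\kappa_A^2=\pi^2/j$ for $A\in\cA_j$.

If $a<1/2$, let $\lambda_j=j^{-1/2}2^{-aj}$, and let $\cA_j$ consist of the residue classes modulo
\[
N_j=\lceil j^{-1}2^{(2-4a)j}\rceil\le2^j .
\]
Again \eqref{eq:block} shows that the sample paths are $a$-H\"older. Let $J$ have length $\ell$. The generations with $2^j\ell<1$ contribute $O(\sum_{2^j\ell<1}\ell\,2^{(1-a)j})=O(\ell^a)$ to the $1$-variation of $h$ on $J$. If $2^j\ell\ge1$, each class has at most $1+3\cdot2^j\ell/N_j$ cells meeting $J$. Since $0\le4a-1\le1$,
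\[
\lambda_j^22^{(2b-1)j}\big(1+3\cdot2^j\ell/N_j\big)\le2^{(1-4a)j}+3\ell\le4\ell^{4a-1}.
\]
By Lemma~\ref{lem:sob}, these generations contribute $O(\ell^{2a-1/2}\ell^{b-1/2})=O(\ell^a)$ to the $1/b$-variation. This proves $(\mathrm H_{a,1/b})$. By Cauchy--Schwarz,
\[
\sum_{A\in\cA_j}\kappa_A^2\ge\pi^2\lambda_j^44^j/N_j\gtrsim1/j .
\]

In both cases $\sum_A\kappa_A^2=\infty$. Let $L^D=\langle S(X^D)_{0,1},12\rangle$. The variables $\xi_A\eta_A$ are orthonormal, and
\[
\E[L^D\xi_A\eta_A]=\int_0^1f_A^D\,\dif g_A^D\longrightarrow\kappa_A\qquad\text{as }|D|\to0 .
\]
By Bessel's inequality and Fatou's lemma, $\|L^D\|_2\to\infty$. Hypercontractivity and the Paley--Zygmund inequality bound $\P(|L^D|\ge\frac12\|L^D\|_2)$ from below by a positive constant. Hence tightness fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
If $q=1$ or $p=2$, then $p_*=2$ and Brownian motion is an example. Otherwise we may assume, as before, that $2<p\le r$. Put $a=1/p$ and $b=1/q$, so that $b\in(1/2,1)$ and $0<2(b-a)\le1$. Let $\lambda_j=2^{-aj}$ and $l_j=\lceil2(b-a)j\rceil\le j$. We let $\cA_j$ consist of blocks of $2^{j-l_j}$ consecutive indices, so that the cells of $A\in\cA_j$ fill a dyadic interval $J_A$ of length $2^{-l_j}$. Lemma~\ref{lem:sob} applies with $J=[0,1]$ and $Q=1$, hence \CV{} holds. Furthermore,
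\[
\kappa_A=\pi2^{(1-2a)j}|J_A|\asymp|J_A|^{1-\frac{1-2a}{2(b-a)}}=|J_A|^{2/p_*}.
\]

Write $L_{[s,t]}=\langle\bX_{s,t},12\rangle$. The four choices of signs $(\pm\xi_A,\pm\eta_A)$, with all other coefficients unchanged, give four processes with the law of $X$. The alternating sum of the corresponding values of $L_{J_A}$ is $4\kappa_A\xi_A\eta_A$; this follows from bilinearity for the piecewise linear approximations, by passing to the limit. Therefore
\begin{equation}\label{eq:anti}
\P(|L_{J_A}|\ge u\kappa_A)\ge\tfrac14\P(|\xi_A\eta_A|\ge u)\qquad\text{for all }u>0 .
\end{equation}

Fix a non-dyadic $t\in(0,1)$. Let $J_j$ be the interval $J_A$, $A\in\cA_j$, which contains $t$, and set
\[
\Lambda(t)=\limsup_{j\to\infty}|L_{J_j}|\,|J_j|^{-2/p_*}.
\]
By \eqref{eq:anti} and the reverse Fatou lemma, $\P(\Lambda(t)\ge u)>0$ for every $u$. Deleting finitely many generations subtracts a Lipschitz path from $X$. This changes $L_J$ by Riemann--Stieltjes integrals of size $o(|J|)$, and does not change $\Lambda(t)$ because $p_*>2$. By Kolmogorov's zero--one law, $\Lambda(t)=\infty$ a.s. By Fubini, a.s.\ this holds for almost every $t$.

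On the event that $\bX$ has finite $p_*$-variation, $F_t=\|\bX\|_{p_*\var;[0,t]}^{p_*}$ is finite and increasing, and $|L_J|^{p_*/2}\lesssim F_J$. Then $\Lambda(t)<\infty$ wherever $F$ is differentiable, which is almost everywhere. So this event is null.
\end{proof}

\begin{remark}
For $2<p<r$ we have $p_*>p$. The process just constructed has sample paths of finite $p'$-variation for all $p'>p$, so it is strictly more regular than its lift. For example, $(p,q)=(5/2,8/5)$ gives $p_*=18/5$, and the third level of the lift is needed.
\end{remark}

\subsection{Correlated components}

Let $x$ be a path of bounded variation in $\R^d$, and $\phi$ one with values in the antisymmetric matrices. The \emph{lift of $x$ renormalised by $\phi$} is the solution of $\dif\mathbf x=\mathbf x\otimes(\dif x+\dif\phi)$ in $G^3(\R^d)$; see \cite{BCF17} for renormalisations of this kind. Its second level is that of $S(x)_{s,t}$ plus $\phi_{s,t}$. Its third level is that of $S(x)_{s,t}$ plus
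\[
\int_s^t\phi_{s,u}\otimes\dif x_u+\int_s^t\dif x_u\otimes\phi_{u,t}.
\]
We write $D_n$ for the dyadic partition of mesh $2^{-n}$.

\begin{theorem}\label{thm:dep}
Let $X$ be a Gaussian process with arbitrarily correlated components which satisfies \CV{} for an admissible pair. There are a deterministic increasing homeomorphism $\tau$ of $[0,1]$ and deterministic paths $\phi^n$ with the following property. If $\bX^n$ is the lift of $(X\circ\tau^{-1})^{D_n}$ renormalised by $\phi^n$, then $\bX^n\circ\tau$ converges to a geometric rough path above $X$, in every $L^m$ and in $p'$-variation for all $p'>p_*$.

If \CH{} holds and $(1/\alpha,q)$ is admissible, there is also a choice of $\tau$ and $\phi^n$ for which the convergence holds in $\alpha'$-H\"older distance for all $\alpha'<\alpha$.
\end{theorem}

We first treat a case in which no time change is needed. The counterterms come from the dyadic construction of Lyons and Victoir \cite{LV07}, applied to the expected area.

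\begin{proposition}\label{prop:dep}
Let $0<c\le a<1/2$, $a+c>1/2$ and $a+1/q>1$. Assume that
\[
\|X^i_{s,t}\|_2\lesssim(t-s)^a,\qquad K_q^i(s,t)\lesssim(t-s)^c\qquad\text{for all }i.
\]
There are paths $\phi^n$, depending only on the law of $X$, such that the lifts $\bX^n$ of $X^n:=X^{D_n}$ renormalised by $\phi^n$ converge in $\gamma$-H\"older distance, in every $L^m$, for all $\gamma<(a+c)/2$.
\end{proposition}

\begin{proof}
The assumed bounds also hold for $X^n$. All constants below are independent of $n$.

\emph{Step 1: the expectation.} For a dyadic interval $I$ with left and right halves $I_-$ and $I_+$, define recursively
\[
\psi_{[0,1]}=0,\qquad\psi_{I_-}=\psi_{I_+}=\tfrac12\big(\psi_I-\Anti\E[X_{I_-}\otimes X_{I_+}]\big),
\]
where $\Anti$ denotes the antisymmetric part. Since $2a<1$, induction gives $|\psi_I|\lesssim|I|^{2a}$. Let $\phi^n$ be linear on each interval $I$ of $D_n$, with increment $\psi_I$. Let $\se^n_{s,t}$ be the expectation of the second level of $\bX^n_{s,t}$. Its symmetric part is $\frac12\E[X^n_{s,t}\otimes X^n_{s,t}]$, and Chen's relation reads
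\begin{equation}\label{eq:chen}
\se^n_{s,t}=\se^n_{s,u}+\se^n_{u,t}+\E[X^n_{s,u}\otimes X^n_{u,t}].
\end{equation}
We have $\Anti\se^n_I=\psi_I$ for the intervals of $D_n$, and then for all larger dyadic intervals by \eqref{eq:chen}. If $I$ lies inside an interval $I'$ of $D_n$, then $\Anti\se^n_I=\psi_{I'}|I|/|I'|$. Thus $|\se^n_I|\lesssim|I|^{2a}$ for every dyadic $I$.

An interval with dyadic endpoints splits into dyadic intervals $I$, at most two of each length. By \eqref{eq:chen} and continuity,
\[
|\se^n_{s,t}|\lesssim\Big(\sum|I|^a\Big)^2\lesssim(t-s)^{2a},
\]
where the final bound holds for all $s<t$. In view of \eqref{eq:chen}, the functions $\se^n$ are equicontinuous. At dyadic $s,t$ they are eventually constant in $n$, so they converge uniformly.

\emph{Step 2: the top chaos.} For a word $\w$ of length $l\le3$, let $T^n_\w$ be the projection of $\langle S(X^n)_{s,t},\w\rangle$ onto the $l$-th Wiener chaos. Let $\tilde T^n_\w$ be the same iterated integral with its $l$ integrators taken from $l$ independent copies of $X^n$. The variable $T^n_\w$ is the multiple Wiener integral of a kernel whose norm is $\|\tilde T_\w^n\|_2$, and the same holds for differences. Hence
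\[
\|T^n_\w\|_2\le\sqrt{l!}\,\|\tilde T^n_\w\|_2,\qquad\|T^n_\w-T^{n'}_\w\|_2\le\sqrt{l!}\,\|\tilde T^n_\w-\tilde T^{n'}_\w\|_2 .
\]
By Proposition~\ref{prop:key} with $p=1/a$, the components of $X$ and $X^n$ satisfy $V_\rho(s,t)\lesssim(t-s)^{a+c}$ for some $\rho<2$. Theorem~\ref{thm:FV}, applied to the independent copies, shows that $T^n_\w$ converges in $L^2$ and that $\|T^n_\w\|_2\lesssim(t-s)^{l(a+c)/2}$.

\emph{Step 3: the remaining terms.} Wick's formula gives $\langle\bX^n_{s,t},ij\rangle=T^n_{ij}+\se^{n,ij}_{s,t}$ and
\[
\langle\bX^n_{s,t},ijk\rangle=T^n_{ijk}+\int_s^t\se^{n,ij}_{s,u}\,\dif X^{n,k}_u+\int_s^t\se^{n,jk}_{u,t}\,\dif X^{n,i}_u+\int_s^t\E[X^{n,i}_{s,u}X^{n,k}_{u,t}]\,\dif X^{n,j}_u .
\]
Let $v^n$ be any of the three deterministic integrands, and $Y$ the component of $X$ against whose interpolation it is integrated. The function $v^n$ vanishes at an endpoint of $[s,t]$. By Step~1, it converges uniformly, and its $a$-H\"older constant on $[s,t]$ is $O((t-s)^a)$. Young's inequality, with $h$ in the C--M unit ball of $Y$, yields
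\[
\Big\|\int_s^tv^n\,\dif Y^{D_n}\Big\|_2=\sup_h\Big|\int_s^tv^n\,\dif h^{D_n}\Big|\lesssim(t-s)^{2a+c}\le(t-s)^{3(a+c)/2}.
\]
Also, $h^{D_n}\to h$ uniformly in time and in $h$. By interpolation, $v^n$ and $h^{D_n}$ converge in variation norms with exponents slightly above $1/a$ and $q$, uniformly in $h$. These exponents can be chosen complementary, so Young's inequality shows that the integrals are Cauchy in $L^2$.

Thus every coordinate of $\bX^n_{s,t}$ converges in $L^2$, and hypercontractivity gives
\[
\big\||\bX^n_{s,t}|\big\|_m\lesssim\sqrt m\,(t-s)^{(a+c)/2}.
\]
Since $(a+c)/2>1/4$, three levels suffice, and Proposition~\ref{prop:std} concludes the proof.
\end{proof}

For small $\alpha$, we need a time change which is itself H\"older continuous.

\begin{lemma}\label{lem:time}
Let $\omega$ be a control with $\omega(s,t)\lesssim(t-s)^\kappa$, where $\kappa\in(0,1)$. There is an increasing homeomorphism $\tau$ of $[0,1]$ such that, for every $\eps>0$,
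\[
\omega(s,t)^{1+\eps}\lesssim_\eps\tau_{s,t}\lesssim(t-s)^\kappa .
\]
\end{lemma}

\begin{proof}
For a dyadic interval $I$, let $\hat I$ be the concentric interval of length $9|I|$, intersected with $[0,1]$. Up to normalisation, we define $\tau$ by $\tau_0=0$ and
\[
\tau'=1+\sum_{k\ge0}(k+1)^{-2}\sigma_k,\qquad\sigma_k=\sum_{|I|=2^{-k}}\frac{\omega(\hat I)}{|I|}\mathbf 1_I .
\]
Let $\ell=t-s$. If $2^{-k}>\ell$, then $\int_s^t\sigma_k\lesssim\ell\,2^{k(1-\kappa)}\le\ell^\kappa$. Otherwise, superadditivity gives
\[
\int_s^t\sigma_k\le9\,\omega\big([s-5\ell,t+5\ell]\cap[0,1]\big)\lesssim\ell^\kappa.
\]
This proves the upper bound. For the lower bound, choose $k$ with $\ell/4<2^{-k}\le\ell/2$. There is a dyadic $I$ of length $2^{-k}$ with $I\subset[s,t]\subset\hat I$. Hence $\tau_{s,t}\gtrsim(k+1)^{-2}\omega(s,t)$, while $(k+1)^{-2}\gtrsim_\eps\ell^{\kappa\eps}\gtrsim\omega(s,t)^\eps$.
\end{proof}

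\begin{proof}[Proof of Theorem~\ref{thm:dep}]
If $p<2$, or $\alpha>1/2$, take $\tau=\mathrm{id}$ and $\phi^n=0$. The claims follow from Theorems~\ref{thm:var} and~\ref{thm:hol}, applied to each component, and the continuity of Young integration.

For the first claim, we may then assume $2\le p\le r$. Let $\tau_t$ be proportional to $t+\omega(0,t)$, with $\omega$ as in \eqref{eq:omega}. By \eqref{eq:interp}, Proposition~\ref{prop:dep} applies to $X\circ\tau^{-1}$ with exponents $(a,c,q)=(1/p,c_\theta,q_\theta)$ for $\theta$ close to $\theta_*$. If $p=2$, we first decrease $a$ and $c$ slightly. Since $a+c$ can be made arbitrarily close to $2/p_*$, and variation distances are invariant under time change, the claim follows.

Now assume \CH. If $1/4<\alpha\le1/2$, then $\alpha+1/q>1$. We take $\tau=\mathrm{id}$ and let $a=c\uparrow\alpha$ in Proposition~\ref{prop:dep}. If $\alpha\le1/4$, then $q<4/3$ and $\kappa:=\alpha r<1$. Apply Lemma~\ref{lem:time} to the control $\sum_i(K_q^i)^r$. For small $\eps>0$, Proposition~\ref{prop:dep} applies to $X\circ\tau^{-1}$ with $a=c=1/(r(1+\eps))$. Thus $\bX^n$ converges in $\gamma$-H\"older distance for all $\gamma<1/r$, at every level by Proposition~\ref{prop:std}(b) and (c). So $\bX^n\circ\tau$ converges in $\gamma\kappa$-H\"older distance, and $\gamma\kappa\uparrow\alpha$ as $\gamma\uparrow1/r$.
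\end{proof}

\begin{remark}
The counterterms cannot be omitted for any $p\ge2$ or $\alpha\le1/2$. Let
\[
Z_t=X^1_t+\mathrm iX^2_t=\sum_{k\ge1}k^{-1}\zeta_ke^{2\pi\mathrm ikt},
\]
with i.i.d.\ standard complex Gaussians $\zeta_k$. The C--M unit balls of $X^1$ and $X^2$ have derivatives bounded in $L^2$, so $(\mathrm H_{1/2,1})$ holds. For $0<x<2\pi$,
\[
\sum_kk^{-2}\sin kx=-\int_0^x\log\big(2\sin(y/2)\big)\,\dif y\ge x\log(1/x).
\]
The expected area of the closed polygon $X^D$ is therefore
\[
\frac12\sum_i\E\operatorname{Im}(\bar Z_{t_i}Z_{t_{i+1}})=\frac12\sum_i\sum_k\frac{\sin2\pi k(t_{i+1}-t_i)}{k^2}\ge\pi\log\frac1{2\pi|D|}.
\]
Its variance stays bounded by the argument of Step~2, so the area diverges in probability.
\end{remark}

\section{Applications}

We close with two consequences for processes with independent components.

\subsection{A single hypothesis on the Cameron--Martin space}

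Results such as the support theorem in \cite[Sec.~15.8]{FV10b} assume both finite $\rho$-variation of the covariance and complementary Young regularity of the lift. One inclusion gives both.

\begin{corollary}
Let $X$ have independent components whose C--M paths have finite $q$-variation for some $q<4/3$. Then the covariance has finite 2D $\rho$-variation with $1/\rho=1/q-1/4$, and there is $p'\in(2\rho,4)$ with $1/p'+1/q>1$. The canonical lift has finite $p'$-variation for every $p'>2q/(2-q)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:control} and Proposition~\ref{prop:key} with $p=r$, and note that $\frac1{2\rho}+\frac1q=\frac3{2q}-\frac18>1$. The last claim is Theorem~\ref{thm:var} with $p=\infty$, for which $p_*=r$.
\end{proof}

By Theorem~\ref{thm:sharp}(i), the corollary fails at $q=4/3$.

\subsection{Random Fourier series}

Let $e_{2k}(t)=\cos2\pi kt$ and $e_{2k+1}(t)=\sin2\pi kt$ for $k\ge1$. Consider $X^i=\sum_kx^i_k\gamma_k^ie_k$, with deterministic coefficients $x_k^i$ and i.i.d.\ standard Gaussians $\gamma_k^i$.

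\begin{corollary}
Let $a\le1/2<b<1$ and $a+b>1$. Suppose that
\[
|x_k^i|\lesssim k^{-b},\qquad\sum_{k\ge n}(x_k^i)^2\lesssim n^{-2a}.
\]
Then the covariance of $X$ has finite 2D $\frac2{a+b}$-variation, and Theorem~\ref{thm:var} applies with $(p,q)=(1/a,1/b)$.
\end{corollary}

\begin{proof}
With $\ell=t-s$, the second bound gives
\[
\|X^i_{s,t}\|_2^2\lesssim\sum_j2^{-2aj}\min\{1,2^j\ell\}^2\lesssim\ell^{2a}.
\]
So $X$ has a continuous version and $\Sigma^i_{1/a}(0,1)<\infty$. A C--M path $h=\sum_kx_k^iu_ke_k$ with $\sum_ku_k^2\le1$ satisfies $[h]^2_{b,[0,1]}\lesssim\sum_kk^{2b}(x_k^iu_k)^2\lesssim1$. By \eqref{eq:besov}, $K^i_{1/b}(0,1)<\infty$, and Proposition~\ref{prop:key} applies.
\end{proof}

The first bound implies the second with $a=b-1/2$. This case requires $b>3/4$, and it is the one lifted in \cite[Sec.~3.3]{GK23}. For sparser spectra, the corollary allows every $b>1/2$.

\end{document}
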